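\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\numberwithin{equation}{section}

\newcommand{\tS}{\tilde S}
\newcommand{\tD}{\tilde D}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}

\begin{document}
\title[From $b_2$ curves to a spherical shell]
{From $b_2$ curves to a spherical shell: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dloussky, Oeljeklaus and Toma that
a surface of class $\mathrm{VII}_0$ with $b_2>0$ and $b_2$ rational curves
contains a global spherical shell. Starting from the results of Enoki and
Nakamura, we fibre one end of the universal cover in discs and obtain the
shell by uniformizing them.
\end{abstract}

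\maketitle

\tableofcontents

Throughout, $S$ is a connected compact complex surface, $b_i(S)$ are its
Betti numbers, and $e(\cdot)$ is the topological Euler characteristic.
Rational curves may be singular.

\section{Introduction}

A minimal surface with $b_1=1$ is said to be of class $\mathrm{VII}_0$.
Kato \cite{KA} constructed the surfaces of this class which contain a global
spherical shell. When $b_2>0$ they carry exactly $b_2$ rational curves, and
he conjectured that this property characterizes them. Enoki \cite{E} and
Nakamura \cite{N1}, \cite{N2} reduced the question to surfaces whose curves
form a cycle with branches. That case was settled by Dloussky, Oeljeklaus
and Toma \cite{DOT}, whose result we prove again here.

\medskip
\noindent{\bf Main Theorem.} {\it Let $S$ be a surface of class
$\mathrm{VII}_0$ with $b_2(S)>0$. If $S$ carries $b_2(S)$ rational curves,
then it contains a global spherical shell.}
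\medskip

The recent proof of the global spherical shell conjecture proposed in
\cite{O} and reworked in \cite{Li} produces $b_2$ rational curves and then
appeals to this theorem. So it does not give another proof of it.

The argument of \cite{DOT}, which builds on \cite{DOT1} and \cite{DOT2},
passes to a ramified covering and constructs there a twisted logarithmic
form and a twisted vector field. Integrating the field uniformizes the
complement of the curves by the product of a half plane and $\CC$. The
covering group is put in normal form, a growth estimate going back to
Borichev shows that this normal form is polynomial, and Favre's
classification of germs \cite{Fav} identifies the surface. Later Brunella
\cite{Br} characterized the hyperbolic Kato surfaces by the existence of an
automorphic Green function on a cyclic covering, by perturbing Levi-flat
hypersurfaces into strictly pseudoconvex ones.

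We start from the same results of Enoki and Nakamura as \cite{DOT}, and
otherwise use only classical facts. No ramified covering, vector field on
$S$ of holomorphic type, normal form, classification of germs or
pseudoconvex filling is needed. The main point is that one end of the
universal cover is fibred in compact bordered Riemann surfaces, each of
which contains $k\geq2$ disjoint copies of itself. This gives a linear
equation for their Euler characteristic, which forces them to be discs.
Uniformizing the discs gives coordinates in which the end is a punctured
ball, up to a modification at the centre.

Several ingredients are borrowed. Green functions on Kato surfaces come
from \cite{DO}. The twisted logarithmic form, the function $f$ satisfying
$f\circ g=f^k$ and the inequality $|f|<1$ all occur in \cite{DOT}. So does
the idea of proving this inequality by playing periods against the absence
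of further curves. We give our own, shorter, proofs of these facts.
Brunella's paper is the nearest precedent for going from a Green function
to a shell through its level sets, and the Euler characteristic near a
normal crossing divisor is computed by A'Campo's method \cite{AC}.

Section 2 states what is quoted. In Section 3 we construct a Green function
without critical points, and in Section 4 we show that it is negative.
Section 5 produces the fibration in discs, and Section 6 the shell.

\section{Preliminaries}

A {\it global spherical shell} (GSS) in $S$ is an open subset which is
biholomorphic to a neighborhood of the unit sphere in $\CC^2\setminus\{0\}$
and has connected complement.

A {\it cycle} of rational curves is either a rational curve with one node
or a closed ring of smooth rational curves meeting transversally. A
{\it branch} is a chain of smooth rational curves, one extremal component
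of which meets the cycle transversally in one point; the chain has no other
point on the cycle. The component of the cycle that it meets is its
{\it root}. The component at the far end of the chain is its {\it tip}.

\begin{Th}[Enoki, Nakamura]\label{EN}
Let $S$ be of class $\mathrm{VII}_0$ with $n=b_2(S)>0$, and suppose that $S$
carries $n$ rational curves, with union $D$. Then either $S$ is an Enoki
surface or an Inoue--Hirzebruch surface, and so contains a GSS, or the
following statements hold.
\begin{itemize}
\item[(a)] Every compact curve of $S$ lies in $D$. The divisor $D$ is
connected, has normal crossings, and consists of a cycle and a non-empty
family of disjoint branches.
\item[(b)] The intersection matrix of the components of $D$ is negative
definite.
\item[(c)] The surface $S$ is a deformation of a blown-up primary Hopf
surface, hence is diffeomorphic to
$(S^1\times S^3)\,\#\,n\,\overline{\CC\PP}{}^2$. The map
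$\pi_1(D)\to\pi_1(S)\simeq\ZZ$ is an isomorphism.
\end{itemize}
\end{Th}

The first alternative covers the surfaces having a non-zero divisor of
square zero \cite{E} and those whose rational curves form one or two cycles
\cite{N1}; for their shells see \cite{KA}, \cite{D}. The description of the
other surfaces, said to be {\it of intermediate type}, is in \cite{N1},
\cite{N2}. This reduction is also the point of departure of \cite{DOT}.

\medskip
{\it From now on $S$ satisfies} (a), (b) {\it and} (c). By (c),
$$e(S)=n,\qquad K_S^2=-n,\qquad \chi(\mathcal O_S)=0.$$
By (b) and minimality, each smooth component of $D$ has self-intersection
at most $-2$. Adjunction then gives $K_S\cdot C\geq0$ for every component
$C$ of $D$.

\medskip
{\it Notation.} Let $\tS$ be the universal cover of $S$, let $g$ generate
the deck group, and let $\tD$ be the preimage of $D$. By (c), $\tD$ is
connected. It consists of an infinite chain $(C_i)_{i\in\ZZ}$ of smooth
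rational curves together with the lifted branches. We number the chain so
that $gC_i=C_{i+m}$, where $m\geq1$ is the length of the cycle. By (a),
$\tS\setminus\tD$ contains no compact curve.

A {\it height} is a continuous function $h:\tS\to\RR$ with $h\circ g=h+1$.
Heights are proper, and two of them differ by a function on $S$. By
Tietze's theorem a height may be prescribed on any closed invariant subset.
If $g$ is replaced by $g^{-1}$, we replace $h$ by $-h$ and $C_i$ by
$C_{-i}$.

For $k\in\CC^*$, let $L^k$ be the flat line bundle on $S$ whose sections are
the functions $s$ on $\tS$ with $s\circ g=ks$. The following vanishing is
standard.

\begin{Lem}\label{van}
If $k\neq1$, then $H^1(S,L^k)=0$.
\end{Lem}

\begin{proof}
A holomorphic section of $L^k$ is constant on $\tD$, hence zero there. If it
were not identically zero, it would define on $S$ a non-zero divisor of
square zero, contrary to (a) and (b). Thus $H^0(S,L^k)=0$. The divisor
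$\Gamma\geq0$ of a non-zero section of $K_S\otimes L^{1/k}$ would satisfy
$0\leq K_S\cdot\Gamma=K_S^2=-n$. So $H^2(S,L^k)=0$ by Serre duality.
Finally $\chi(L^k)=\chi(\mathcal O_S)=0$ by Riemann--Roch.
\end{proof}

\section{Existence of a Green function}

We identify a divisor with its current of integration.

\begin{Lem}\label{div}
For a suitable choice of the generator $g$, there are a rational number
$k>1$, a divisor $A=\sum a_CC$ having a positive rational coefficient on
every component $C$ of $\tD$, and a real current $\beta$ of degree one on
$\tS$, such that
$$A=d\beta,\qquad g^*A=kA,\qquad g^*\beta=k\beta.$$
In particular $a_{gC}=ka_C$ and $A\cdot C=0$ for all $C$.
\end{Lem}

\begin{proof}
Let $t$ act on $H_2(\tS,\QQ)$ as $g$. By (c), this is a free
$\QQ[t,t^{-1}]$-module with a basis $\sigma_1,\dots,\sigma_n$ such that the
classes $g^\nu\sigma_i$ are pairwise orthogonal and of square $-1$. Let
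$D_1,\dots,D_n$ be the curves $C_1,\dots,C_m$ followed by the components of
the branches attached to them. Define $n\times n$ matrices by
$$[D_j]=\sum_iP_{ij}(t)\,\sigma_i,\qquad
M_{ij}(t)=\sum_{\nu\in\ZZ}(g^\nu D_i\cdot D_j)\,t^\nu.$$
Then $M(1)$ is the intersection matrix of $D$, and
\begin{equation}\label{fact}
M(t)=-P(t^{-1})^{T}P(t).
\end{equation}
The matrix $M(t)$ is constant except for one term $t$ in position $(1,m)$
and one term $t^{-1}$ in position $(m,1)$. So $\det M(t)$, which is non-zero
at $t=1$, involves only $t^{-1}$, $1$ and $t$. By \eqref{fact}, $\det P(t)$
is a power of $t$ times a non-zero polynomial of degree at most one. Hence
any non-zero root of $\det P$ is rational.

Take $c\geq\max_i(-D_i^2)$. For $t>0$ the matrix $M(t)+cI$ has non-negative
entries, and it is irreducible because $D$ is connected. Write $\mu(t)+c$
for its spectral radius. By the Perron--Frobenius theorem, $\mu(t)$ is a
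simple eigenvalue of $M(t)$ with a positive eigenvector. The function $\mu$
is continuous, $\mu(t^{-1})=\mu(t)$ since $M(t^{-1})=M(t)^T$, and
$\mu(1)<0$ by (b). Going once round the cycle shows that $(M(t)+cI)^m$ has
trace at least $t$, so $\mu(t)\to\infty$ as $t\to\infty$. Therefore
$\mu(\kappa)=\mu(\kappa^{-1})=0$ for some $\kappa>1$.

By \eqref{fact}, $\det P(\tau)=0$ for some $\tau\in\{\kappa,\kappa^{-1}\}$.
Thus $\tau$ is rational. The kernel of $P(\tau)$ is non-zero, defined over
$\QQ$, and contained in the line $\ker M(\tau)$. So it contains a vector
$(\alpha_j)$ of positive rational numbers. The class $\sum\alpha_j[D_j]$ is
then divisible by $t-\tau$. This means that, as currents,
$$\sum_j\alpha_jD_j=(g_*-\tau)\,z+d\eta,$$
where $z$ and $\eta$ are real and have compact support. Apply the locally
finite sum $\sum_{\nu\in\ZZ}\tau^{-\nu}g_*^\nu$, which annihilates
$(g_*-\tau)z$. We obtain $A=d\beta$, where $g^*$ multiplies both $A$ and
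$\beta$ by $k=\tau^{-1}$. If $k<1$, replace $g$ by $g^{-1}$.
\end{proof}

\begin{Prop}\label{green}
There is a function $G:\tS\to[-\infty,\infty)$ with $G\circ g=kG$ which is
locally of the form
\begin{equation}\label{loc}
G=\sum_Ca_C\log|x_C|+\text{\rm a pluriharmonic function},
\end{equation}
where $x_C$ is a local equation of $C$. It has no critical point in
$\tS\setminus\tD$.
\end{Prop}

\begin{proof}
Since $A$ has type $(1,1)$, the component $\beta^{0,1}$ is a
$\bar\partial$-closed current on $S$ with values in $L^k$. By
Lemma~\ref{van}, $\beta^{0,1}=\bar\partial v$ for a distribution $v$ with
$g^*v=kv$. Then
$$A=\partial\bar\partial(v-\bar v)=\frac i\pi\,\partial\bar\partial G,
\qquad G:=2\pi\operatorname{Im}v,$$
and \eqref{loc} follows from the Poincar\'e--Lelong formula.

The form $\omega:=2\partial G$ is a holomorphic section of the rank two
bundle $\Omega^1_S(\log D)\otimes L^k$. As a section of this bundle it has
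no zero on $D$, because all the residues $a_C$ are non-zero. By (a) its
zeros are therefore isolated. Their number, counted with positive
multiplicities, is
$$c_2\bigl(\Omega^1_S(\log D)\otimes L^k\bigr)
=c_2\bigl(\Omega^1_S(\log D)\bigr)=e(S)-e(D),$$
by the logarithmic Gauss--Bonnet formula. Now $D$ has $n$ rational
components and $n$ nodes, so $e(D)=2n-n=e(S)$. Hence $\omega$ has no zeros.
\end{proof}

On $\tS\setminus\tD$ the form $\omega=2\partial G$ is closed and
holomorphic, with $\operatorname{Re}\omega=dG$ and $g^*\omega=k\omega$. If
$\Omega\subset\tS$ is open and simply connected, then
$H_1(\Omega\setminus\tD,\ZZ)$ is generated by small loops around $\tD$.
Consequently
\begin{equation}\label{per}
\int_\gamma\omega\ \in\ 2\pi i\sum_{C\cap\Omega\neq\emptyset}\ZZ\,a_C
\qquad\text{for every loop $\gamma$ in }\Omega\setminus\tD.
\end{equation}
In particular all the periods of $\omega$ lie in $2\pi i\,\QQ$.

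\section{The sign of the Green function}

Fix a height $h$.

\begin{Lem}\label{push}
Let $\gamma$ be a loop in $\tS\setminus\tD$ which, for every $N$, is freely
homotopic in $\tS\setminus\tD$ to a loop in $\{h>N\}$. Then
$\int_\gamma\omega=0$.
\end{Lem}

\begin{proof}
By (c), a lifted $3$-sphere cuts $\tS$ into two simply connected halves.
Let $\Omega$ be the half on which $h$ is bounded below; it contains
$\{h>N\}$ for large $N$. Let $\ell$ be a prime dividing the numerator of
$k$, written in lowest terms. Since $a_{gC}=ka_C$, the $\ell$-adic
valuations of the $a_C$ with $C\cap g^\nu\Omega\neq\emptyset$ have a lower
bound which tends to $+\infty$ with $\nu$. The loop $\gamma$ can be moved
into every $g^\nu\Omega$. So by \eqref{per} the rational number
$\frac1{2\pi i}\int_\gamma\omega$ has infinite valuation.
\end{proof}

\begin{Prop}\label{neg}
There is a constant $c_0>0$ such that $G\leq-c_0k^h$ on $\tS$.
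\end{Prop}

\begin{proof}
The function $k^{-h}G$ descends to an upper semicontinuous function on $S$,
so it attains a finite maximum. It suffices to show that $\{G\geq0\}$ is
empty.

Suppose not. Since $G$ has no critical points, $\{G\geq0\}$ is a
four-dimensional manifold with boundary $\{G=0\}$. It is invariant, and its
image in $S$ is a compact subset of $S\setminus D$. Let $V$ be one of its
components. For a metric lifted from $S$, the real vector field
$G\,\nabla G/|\nabla G|^2$ is invariant and vanishes on $\partial V$, so it
is complete on $V$. Its flow at time $s$ multiplies $G$ by $e^s$. As
$k^{-h}G$ is bounded above, the flow carries any compact subset of the
interior of $V$ into $\{h>N\}$, for any $N$.

This has two consequences. First, $V$ is not compact. So its stabilizer is
generated by some $g^r$ with $r\geq1$, and $V/\langle g^r\rangle$ is
compact. Second, $\omega$ has no periods on $V$, by Lemma~\ref{push}. Let
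$\phi$ be a primitive of $\omega$ on $V$ with $\operatorname{Re}\phi=G$.
The difference $\phi\circ g^r-k^r\phi$ is an imaginary constant. After
adding an imaginary constant to $\phi$ we have
$$\phi\circ g^r=k^r\phi.$$

Near each point of $V$, the function $\phi$ is the restriction of a local
holomorphic primitive of $\omega$, whose zeros lie in $\{G=0\}$. So if
$\phi^{-1}(0)$ is not empty, it is a closed complex curve invariant under
$g^r$, and it projects onto a compact curve in $S\setminus D$. If
$\phi^{-1}(0)$ is empty, then the $g^r$-invariant function $k^{-h}|\phi|$
lies between two positive constants on $V$. Then $h$ is bounded on each
fibre of $\phi$, and the fibre through an interior point of $V$ is a compact
curve in $\tS\setminus\tD$. Both cases contradict (a).
\end{proof}

\section{The fibration of an end in discs}

Shift the numbering of the chain so that {\it $C_0$ is the root of a
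branch}. Put $a_i=a_{C_i}$ and $p=C_0\cap C_1$. Absorbing the pluriharmonic
term of \eqref{loc} into an equation of $C_0$ and rescaling, we find
coordinates $(x,y)$ on a small bidisc $\{|x|<\delta,\ |y|<2\}$ centred at
$p$ in which
$$C_0=\{x=0\},\qquad C_1=\{y=0\},\qquad G=a_0\log|x|+a_1\log|y|.$$
We take this bidisc disjoint from its translates.

The translates of the circle $\gamma_0=\{x=0,\ |y|=1\}$ cut $\tD$ into
compact pieces. Choose the height $h$ so that $h=-\log|y|$ near $\gamma_0$,
and $0<h<1$ on the part of $\tD$ strictly between $\gamma_0$ and
$g\gamma_0$. The compact set $\{h=0\}$ then meets $\tD$ exactly in
$\gamma_0$. The function $e^G$ is continuous and vanishes exactly on $\tD$.
Hence, for small $\varepsilon\in(0,1)$, the set
$$W:=\{h\geq0,\ e^G<\varepsilon\}$$
is a manifold whose boundary is the solid torus
$$\partial W=\{|y|=1,\ |x|^{a_0}<\varepsilon\},$$
near which $W$ is given by $|y|\leq1$. Moreover
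$gW=\{h\geq1,\ e^G<\varepsilon^k\}\subset W$. We write
$W^*=W\setminus\tD$, $\Delta=\{|\zeta|<\varepsilon\}$ and
$\Delta^*=\Delta\setminus\{0\}$.

We may still multiply $A$, $G$ and $\omega$ by a positive rational number,
changing $\varepsilon$ so that $W$ stays the same.

\begin{Lem}\label{fib}
The number $k$ is an integer. After such a multiplication, $a_0$ and $a_1$
are integers and there is a holomorphic function $f$ on $W$ such that
$$|f|=e^G,\qquad f\circ g=\lambda f^k\ \text{ with }|\lambda|=1,\qquad
f=x^{a_0}y^{a_1}\ \text{ near }\partial W.$$
The map $f:W^*\to\Delta^*$ is a differentiable fibre bundle whose fibres
are compact connected surfaces with non-empty boundary.
\end{Lem}

\begin{proof}
By Proposition~\ref{neg}, $h$ is bounded above wherever $G$ is bounded
below. So $G:W^*\to(-\infty,\log\varepsilon)$ is proper. It is a submersion
by Proposition~\ref{green}, and so is its restriction to $\partial W^*$. By
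Ehresmann's theorem, $W^*$ is the product of an interval and a compact
manifold with boundary.

The periods of $\omega$ on $W^*$ therefore form a finitely generated
subgroup of $2\pi i\,\QQ$, which contains $2\pi ia_0$ and $2\pi ia_1$. We
normalize this group to be $2\pi i\,\ZZ$. Then $a_0,a_1\in\ZZ$. Since
$gW^*\subset W^*$ and $g^*\omega=k\omega$, we also have $k\in\ZZ$.

Put $f=\exp\int\omega$, choosing the constants so that $|f|=e^G$. It extends
holomorphically by zero to $W\cap\tD$. After multiplication by a constant of
modulus one, it equals $x^{a_0}y^{a_1}$ near $\partial W$. The map
$f:W^*\to\Delta^*$ is a proper submersion, also on the boundary, so it is a
fibre bundle.

Each component of each fibre meets $\partial W^*$, for otherwise it would be
a compact curve in $\tS\setminus\tD$. As $\partial W^*$ is connected, so is
$W^*$. By our normalization $f_*:\pi_1(W^*)\to\pi_1(\Delta^*)$ is onto, so
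the fibres are connected. Finally $f\circ g$ and $f^k$ have the same
modulus, so their quotient is constant.
\end{proof}

\begin{Prop}\label{disc}
The fibres of $f:W^*\to\Delta^*$ are discs, and $a_0=1$.
\end{Prop}

\begin{proof}
Let $F=f^{-1}(\zeta)$, with $\zeta\neq0$ very small. We cut $F$ along the
circles $F\cap\{h=1\}$ and compute the Euler characteristics of the two
parts.

The part $F\cap\{h\geq1\}=F\cap gW$ is the image under $g$ of
$\{\lambda f^k=\zeta\}$, which is a union of $k$ fibres. Its Euler
characteristic is $k\,e(F)$.

The part $F\cap\{0\leq h\leq1\}$ lies in a small neighborhood of the piece
of $\tD$ between $\gamma_0$ and $g\gamma_0$. There $f$ is locally a monomial
with exponents $a_C$. So this part is a union of annuli near each node, and
elsewhere it is an $a_C$-sheeted covering of the corresponding portion of
each component $C$. The portion of $C_0$ is an annulus. The other portions
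are the curves $C_1,\dots,C_m$ and the components of their branches, each
with a disc removed around every node of $\tD$ lying on it. If $v_C$ is the
number of these nodes, the Euler characteristic of this part is
$$\sum_Ca_C(2-v_C)=-\sum_B\bigl(a_{\mathrm{root}(B)}-a_{\mathrm{tip}(B)}\bigr),$$
where $B$ runs through the branches attached to $C_1,\dots,C_m$. Indeed
$v_C=2$, except that each branch adds one node on its root and its tip has
only one. Adding the two contributions, we find
\begin{equation}\label{euler}
(k-1)\,e(F)=\sum_B\bigl(a_{\mathrm{root}(B)}-a_{\mathrm{tip}(B)}\bigr).
\end{equation}

Let $B_1,\dots,B_l$ be the components of a branch, starting from the tip,
and let $B_{l+1}$ be its root. Put $w_j=a_{B_j}$ and $w_0=0$. For
$1\leq j\leq l$, the equation $A\cdot B_j=0$ reads
$$w_{j-1}+w_{j+1}=-B_j^2\,w_j\geq2w_j.$$
So the sequence $(w_j)$ is convex, and $w_{l+1}\geq(l+1)w_1\geq2w_1$. Each
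term on the right of \eqref{euler} is thus at least
$a_{\mathrm{root}(B)}/2$. One of the roots is $C_m=gC_0$, whose coefficient
is $ka_0$. Since $F$ is connected and has a boundary, we conclude that
$$1\ \geq\ e(F)\ \geq\ \frac k{k-1}\cdot\frac{a_0}2\ >\ \frac{a_0}2.$$
As $e(F)$ and $a_0>0$ are integers, $e(F)=a_0=1$.
\end{proof}

\section{The spherical shell}

Since $a_0=1$, the functions $f=xy^{a_1}$ and $y$ are holomorphic
coordinates near $\partial W$. They identify $\partial W$ with
$\Delta\times\{|y|=1\}$. Using them we attach the cap
$$Y=\Delta\times\{y\in\PP^1:\ |y|\geq1\}$$
to $W$. This gives a complex manifold $Z=W\cup Y$, to which $f$ extends by
the first projection of $Y$.

By Proposition~\ref{disc}, the fibre $Z_\zeta$ over $\zeta\neq0$ is a
Riemann sphere. The central fibre is $Z_0=R\cup E$. Here $R$ is the sphere
formed by the disc $\{|y|\leq1\}$ of $C_0$ and its cap, and $y$ is a global
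coordinate on it. The set $E\subset W$ is the union of the curves $C_i$,
$i\geq1$, and their branches. It is connected and meets $R$ only at $p$,
where $y=0$.

\begin{Prop}\label{unif}
There is a holomorphic map $u:Z\to\PP^1$, finite on $W$, such that
$\Phi=(f,u)$ sends $E$ to $(0,0)$ and maps $Z\setminus E$ biholomorphically
onto $(\Delta\times\PP^1)\setminus\{(0,0)\}$. On $R$ we have $u=y$.
\end{Prop}

\begin{proof}
For $\zeta\neq0$, let $u_\zeta:Z_\zeta\to\PP^1$ be the unique isomorphism
such that
$$u_\zeta=y+O(1/y)\qquad\text{at }y=\infty.$$
A proper holomorphic submersion with fibres $\PP^1$ is locally trivial
\cite{FG}. So the $u_\zeta$ form a holomorphic map
$u:Z\setminus Z_0\to\PP^1$.

Let $w$ be a value of $u_\zeta$ on $Z_\zeta\cap W$. It is not taken on
$\{|y|>1\}$, so the function
$$z\longmapsto\frac1{u_\zeta(1/z)-w}=z+wz^2+\cdots$$
is holomorphic and injective on the unit disc. Bieberbach's inequality for
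the second coefficient \cite[Theorem 2.2]{Du} gives $|w|\leq2$. Thus
$|u|\leq2$ on $W^*$. By the maximum principle on each fibre,
$|u-y|\leq3$ on $Y\setminus Z_0$. By Riemann's extension theorem, $u$
extends to $Z$; it is finite on $W$, and $u-y$ is holomorphic on $Y$ and
vanishes for $y=\infty$.

On $R$, the function $u-y$ is holomorphic and vanishes at infinity, so
$u=y$. On the connected union of compact curves $E$, the function $u$ is
constant, equal to $u(p)=0$. Therefore $\Phi$ is a holomorphic bijection
from $Z\setminus E$ to $(\Delta\times\PP^1)\setminus\{(0,0)\}$, and hence
a biholomorphism.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Theorem~\ref{EN} we may assume (a), (b) and (c), so that the preceding
constructions apply.

The cap $Y$ is proper over $\Delta$ and disjoint from $E$. So $\Phi(Y)$ is
closed in $\Delta\times\PP^1$ and does not contain $(0,0)$. If $\mathbb B$
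is a small ball around $(0,0)$, then $\Phi^{-1}(\mathbb B)$ is an open
subset of $W\setminus\partial W\subset\tS$.

Since $gW\subset W$, the function $u\circ g\circ\Phi^{-1}$ is holomorphic on
the punctured ball, and so extends to $\mathbb B$. It vanishes for
$\zeta=0$, because $g(W\cap\tD)\subset E$. After shrinking $\mathbb B$, we
thus have $|u\circ g|\leq c_1|f|$ on $\Phi^{-1}(\mathbb B)$ for some
$c_1>0$. Define on $W$
$$N=\bigl(|f|^2+|u/4c_1|^2\bigr)^{1/2},$$
and choose $0<\rho\leq1/4$ so small that
$\{N\leq\rho\}\subset\Phi^{-1}(\mathbb B)$. As $k\geq2$, on this set we have
$$N\circ g\ \leq\ |f|^k+\tfrac14|f|\ \leq\ \tfrac12N.$$
Hence every $g^\nu$, $\nu\geq1$, maps $\{\rho/2<N<\rho\}$ into
$\{N<\rho/2\}$. The set $\{\rho/2<N<\rho\}$ is therefore disjoint from its
translates and embeds in $S$. The map $(f,u/4c_1)$ identifies it with the
region between two concentric spheres in $\CC^2$.

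Let $\Sigma\subset S$ be the image of the thinner shell
$\{2\rho/3<N<3\rho/4\}$. Its boundary consists of two $3$-spheres. Since $S$
is connected, each component of $S\setminus\Sigma$ contains one of them.
Because $u=y$ on $R$ and $u=0$ on $E$, the set $\Sigma\cap D$ is a single
annulus, which surrounds a node of the cycle in one of the two local sheets.
Such an annulus does not disconnect the cycle. So $D\setminus\Sigma$ is
connected, and it meets both spheres. Thus $S\setminus\Sigma$ is connected,
and $\Sigma$ is a global spherical shell.
\end{proof}

\end{document}
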